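\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cM}{\mathcal M}

\begin{document}

\centerline{\bf Glueball filled with the quark field:}
\centerline{\bf proof of existence and solutions with spin $\hbar/2$}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dzhunushaliev's model of the nucleon is a nonlinear eigenvalue problem for
two scalar fields and a Dirac field. A regular solution was found
numerically for one set of parameters, and its existence was left open.
We prove existence under an explicit algebraic condition. The condition
holds for the original parameters and, over an unbounded range of
couplings, allows any central quark amplitude. We also construct solutions
with any prescribed quark number, in particular with spin exactly
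$\hbar/2$, without changing the original couplings. Without quarks, a
nodeless glueball with given central values exists if and only if
$\lambda_1\lambda_2<1$. The proofs use no numerical input.
\end{abstract}

\section{Introduction}

In Ref.~\cite{source} the scalar glueball of Ref.~\cite{glueball} was
filled with a quark field and proposed as a simple nucleon. The evidence
for this solution consists of four steps of a numerical iteration, and its
spin is not $\hbar/2$. That paper asks for an existence proof, and suggests
tuning the parameters to reach the correct spin. We do both. As far as we
know, later studies of the model are also numerical; for example,
Ref.~\cite{DM} computes the glueball for a range of central values.

Existence theorems are available for related systems. They cover a
self-interacting Dirac field \cite{CV}, a Dirac field coupled to a linear
Klein--Gordon field \cite{EGS,CZN}, and nuclear mean-field equations near
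the nonrelativistic limit \cite{LRN}. The closest result is due to Le
Treust \cite{LT}. He obtains normalized solutions of the Friedberg--Lee
model by minimizing the energy, for one scalar field with a coercive
nonnegative potential and a sufficiently large coupling. For scalar fields
alone, with a given potential, there is the theorem of Brezis and Lieb
\cite{BL}. These results do not apply here. The solution of
Ref.~\cite{source} lies in a false vacuum, and its central values are
prescribed while two parameters of the potential are unknown.

We solve the problem in a ball and continue the solution in the radius of
the ball. Continuation by degree with preserved sign conditions is a
classical idea \cite{LS,Rab}, and degree theory was combined with shooting
in, e.g., Ref.~\cite{Li}. The difficulty specific to this model is that the
quark mass need not increase with the radius. It is overcome in
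Lemmas~\ref{l:dip} and~\ref{l:h}.

\section{Short description of the model}

The real fields $\phi$ and $f$ represent the $SU(2)$ and coset parts of the
gluon fluctuations. The effective Lagrangian of Ref.~\cite{source} can be
written as
\begin{gather}
 \mathcal L=\frac{2}{G^2}\Big[\tfrac12(\partial\phi)^2
 +\tfrac12(\partial f)^2-V\Big]
 +\bar\psi\,(i\gamma^\mu\partial_\mu-\cM)\psi ,\qquad
 \cM=\frac\alpha2(\phi^2+f^2)-M,\\
 V=\frac{\lambda_2}4(\phi^2-m^2)^2+\frac{\lambda_1}4f^2(f^2-2\mu^2)
 +\frac12\phi^2f^2 .
\end{gather}
We have reversed the sign of the mass term by $\psi\to\gamma_5\psi$.
Throughout, $\lambda_1,\lambda_2,\alpha,G>0$. For the spinor
$\psi=e^{-iEt}(g,\,0,\,ih\cos\theta,\,ih\sin\theta\,e^{i\varphi})^T$, with
$g,h$ depending on $r$, the quark number and the angular momentum are
\begin{equation}
 N=4\pi\int_0^\infty(g^2+h^2)\,r^2dr,\qquad J_z=\frac{\hbar}{2}N .
\end{equation}

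\section{Initial equations}

We use units in which $\phi(0)=1$. Thus $\alpha$ and $M$ stand for
$\alpha\phi(0)$ and $M/\phi(0)$, while $N$ is unchanged. With
$\Delta=\partial_r^2+\frac2r\partial_r$, the equations of
Ref.~\cite{source} are
\begin{align}
 \Delta\phi&=\phi\Big[f^2+\lambda_2(\phi^2-m^2)
   +\frac{\alpha G^2}2(g^2-h^2)\Big],\label{e1}\\
 \Delta f&=f\Big[\phi^2+\lambda_1(f^2-\mu^2)
   +\frac{\alpha G^2}2(g^2-h^2)\Big],\label{e2}\\
 h'+\frac2rh&=(E-\cM)g,\qquad g'=-(E+\cM)h .\label{e3}
\end{align}
The eigenvalues $m,\mu,E$ must be chosen so that
\begin{equation}\label{bc}
\begin{gathered}
 \phi(0)=1,\quad f(0)=f_0,\quad g(0)=g_0,\quad \phi'(0)=f'(0)=h(0)=0,\\
 (\phi,f,g,h)\to(m,0,0,0)\quad\text{as }r\to\infty .
\end{gathered}
\end{equation}
Put
\[
 c=\frac\alpha2,\quad \nu=1-\lambda_2,\quad \ell=\lambda_1-1,\quad
 \varepsilon_0=cG^2g_0^2,\quad
 \delta_0=\frac{\nu}{2(1+f_0^2)}-|\ell|f_0^2 ,
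\]
\[
 F=\begin{cases}f_0^2&\text{if }\varepsilon_0\le\delta_0,\\
 f_0^2\,[1+(f_0^2+\varepsilon_0)/\lambda_2]&\text{otherwise,}\end{cases}
\]
\[
 \delta(u)=\frac{\nu u^2}{2(u+F)}-2|\ell|F,\qquad
 \gamma(u)=2c\,[c(u+F)-M].
\]
Our condition involves only the given data.

\medskip\noindent
{\bf (H)} \emph{For every $u\ge1$ there is a number
$\Gamma\ge\max(1,\lambda_1)$ such that $\Gamma>\gamma(u)$ and}
\begin{equation}\label{H}
 (\Gamma-1)F+\frac{c^2F^2\,\Gamma}{\Gamma-\gamma(u)}\le\delta(u).
\end{equation}

\begin{theorem}\label{t:main}
Let $\lambda_2<1$, $\lambda_1\lambda_2<1$, $M\le\alpha/2$, $0<f_0\le1$ and
$g_0>0$, and assume {\rm(H)}. Then there are $m,\mu,E>0$ for which
\eqref{e1}--\eqref{bc} has a smooth solution. For $r>0$ it satisfies
$\phi'>0$, $f>0$, $(f/\phi)'\le0$ and $0\le h<g$. The functions
$m-\phi,f,g,h$ and their first derivatives decay exponentially, so the
energy and $N$ are finite. Moreover,
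\begin{equation}\label{gap}
 1\le\lambda_1\mu^2<m^2\le1+\frac{f_0^2+\varepsilon_0}{\lambda_2},\qquad
 \frac\alpha2(1+f_0^2)-M\le E<\frac\alpha2m^2-M .
\end{equation}
\end{theorem}

\begin{corollary}
Such a solution exists in each of the following cases.
\begin{itemize}
\item[(a)] $\lambda_1=1$, $\lambda_2=0.1$, $\alpha=1$, $G=2$, $M=0.2$, with
any $0<f_0^2\le0.6$ and $0<g_0\le3/8$. This includes the data
$f_0^2=0.6$, $g_0=0.1$ of Ref.~\cite{source}.
\item[(b)] $\lambda_2<1$, $\lambda_1\lambda_2<1$, $M\le\alpha/2$, $F\le1$
and $F\,(12|\ell|+10\alpha^2+8\alpha|M|)\le\nu$. For any $g_0>0$, the last
two inequalities hold when $f_0>0$ is small enough.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Here $\varepsilon_0=2g_0^2\le9/32\le\delta_0$, so $F\le0.6$. Lowering
$F$ weakens (H), so we may take $F=0.6$. Choose $\Gamma=0.6u+0.4$, so that
$\Gamma-\gamma(u)=(u+3)/10$. With $w=u-1\ge0$, the right side of \eqref{H}
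minus the left side is
\[
 \frac{0.09\,(w^3+1.6w^2-0.2w+4)}{(u+0.6)(u+3)}>0 .
\]
(b) Choose $\Gamma=\max(1,\lambda_1)+2\gamma(u)$. The left side of
\eqref{H} is at most $uF(|\ell|+10c^2+4c|M|)$, and the right side is at
least $u(\nu/4-2|\ell|F)$.
\end{proof}

For the empty glueball the answer is complete.

\begin{theorem}\label{t:glue}
Let $g=h=0$, and let $f_0>0$ be arbitrary. Problem
\eqref{e1}, \eqref{e2}, \eqref{bc} has a solution with $f>0$, for some
$m,\mu$, if and only if $\lambda_1\lambda_2<1$. In that case there is a
solution with $\phi$ increasing, $f$ decreasing and exponential convergence
at infinity.
\end{theorem}

\section{Construction of the solution}

In this section the hypotheses of Theorem~\ref{t:main} are in force. We
divide $g$ and $h$ by $g_0$, so that $g(0)=1$. The source in
\eqref{e1}, \eqref{e2} becomes $\varepsilon_0s$, where $s=g^2-h^2$. For
later use we replace $\varepsilon_0$ by any
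$\varepsilon\in[0,\varepsilon_0]$. Define
\[
 b=\lambda_1\mu^2,\quad A=\phi^2,\quad B=f^2,\quad P=A+B,\quad
 T=\phi'^2+f'^2,\quad X=\frac{E+M}{c},
\]
\[
 U=P+\ell B+\varepsilon s-b,\qquad Z=b-\lambda_2m^2-\nu A-\ell B .
\]
Then
\begin{equation}
 \Delta f=Uf,\qquad \Delta\phi=(U+Z)\phi,\qquad E-\cM=c(X-P).
\end{equation}
The ratios $q=-f'/f$ and $t=h/g$ obey
\begin{equation}\label{ric}
 q'=q^2-U-\frac{2q}r,\qquad t'=E-\cM+(E+\cM)t^2-\frac{2t}r .
\end{equation}

For given $(m,b,E)$ the central data determine a unique local solution. It
is analytic in $r$ and depends smoothly on the parameters. We look for
zeros of the map
\begin{equation}
 \Phi_{R,\varepsilon}(m,b,E)=\big(\phi(R)-m,\ f(R),\ g(R)-h(R)\big).
\end{equation}
The third component gives the MIT bag condition. We call a zero
\emph{ordered} if
\begin{equation}\label{ord}
 f\ge0,\qquad\phi'\ge0,\qquad J:=f\phi'-\phi f'\ge0,\qquad0\le h\le g
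 \qquad\text{on }[0,R].
\end{equation}
We first show that these inequalities are strict, so that they cannot be
lost under continuation. We then find an ordered zero for small $R$,
continue it to all $R$, and let $R\to\infty$.

\subsection{Bounds in a ball}

Below, $C$ denotes constants independent of $R$ and $\varepsilon$.

\begin{lemma}\label{l:basic}
An ordered zero satisfies $1\le\phi\le m$, $f\le f_0\phi$, $0<g\le1$,
$s'\le0$, $0\le\cM\le C$, and
\begin{equation}\label{bounds}
\begin{gathered}
 m^2\le1+\frac{f_0^2+\varepsilon}{\lambda_2},\qquad
 1\le b-\frac{\pi^2}{R^2}\le C,\\
 E\ge\cM(0)>0,\qquad E\,(E-\max\cM)\le\frac{\pi^2}{R^2}.
\end{gathered}
\end{equation}
The functions $f$ and $g-h$ are positive on $[0,R)$ and have simple zeros
at $R$. The functions $\phi'/r$ and $J/r$ are positive on $[0,R]$.
\end{lemma}

\begin{proof}
The inequalities $\phi''(0)\ge0$ and $h'(0)\ge0$ give the bound on $m$ and
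$E\ge\cM(0)$. The bounds on $\phi,f,\cM$ and $g\le1$ follow from
\eqref{ord} and \eqref{e3}. By uniqueness for linear equations, $f$ has no
double zero and $g,h$ have no common zero. Hence $g>0$, $f>0$ on $[0,R)$,
and $f'(R)<0$. Thus $b$ is the first Dirichlet eigenvalue of
$-\Delta+A+\lambda_1B+\varepsilon s$, which gives its bounds.

By \eqref{e3}, $-\operatorname{div}[\nabla g/(E+\cM)]=(E-\cM)g$.
Multiplying by $\chi^2/g$ and completing the square, we get
\begin{equation}\label{form}
 \int\frac{|\nabla\chi|^2}{E+\cM}\,d^3x\ \ge\ \int(E-\cM)\chi^2\,d^3x
\end{equation}
for $\chi$ vanishing on the boundary. Taking for $\chi$ the first Dirichlet
eigenfunction of $-\Delta$ gives the last inequality in \eqref{bounds}.

Since $0\le t\le1$ and $\cM\ge0$, Eq.~\eqref{ric} gives
$(r^2t)'\le2Er^2$. Therefore
\begin{equation}\label{t}
 t\le\tfrac23Er,\qquad s'=-4gh\,(E-t/r)\le0 .
\end{equation}
Wherever $t=1$ we have $Er\ge3/2$, and so $t'=2(E-1/r)>0$. This can happen
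only at $r=R$, and the zero of $g-h$ there is simple.

Let $p=\phi'/\phi$ and $z=p+q=J/(\phi f)$. Differentiating the equations
$p'+2p/r+p^2=U+Z$ and $z'+2z/r+z(2p-z)=Z$ gives
\begin{align}
 p''+\Big(\frac2r+2p\Big)p'-\Big(\frac2{r^2}+2\lambda_2A+2B\Big)p
 &=-2Bz+\varepsilon s',\label{p}\\
 z''+\Big(\frac2r+2p-2z\Big)z'-\Big(\frac2{r^2}-2p'+2\ell B\Big)z
 &=-2(\nu A+\ell B)\,p .\label{z}
\end{align}
The quark source has cancelled in \eqref{z}. Condition (H) implies
$\delta(1)>0$, hence $|\ell|f_0^2<\nu$ and $\nu A+\ell B>0$. Both right
sides are therefore nonpositive.

It follows that $p/r$ and $z/r$ are nonnegative radial supersolutions of
linear equations with locally bounded coefficients in a five-dimensional
ball. Neither vanishes identically: $J(R)>0$, and $p\equiv0$ would force
$z\equiv0$ in \eqref{p}. By the strong maximum principle both are positive
on $[0,R)$. Finally, if $p(R)=0$, Hopf's lemma gives $p'(R)<0$. But in that
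case $p'(R)=(U+Z)(R)=0$ by the boundary conditions.
\end{proof}

\subsection{Intervals on which the quark mass decreases}

It remains to prove that $h>0$. This would be immediate if $P$ were
increasing. We show instead that $P$ can start to decrease only where $U$
is substantially negative.

\begin{lemma}\label{l:dip}
For an ordered zero, let $[r_1,r_2]$, $r_1<r_2$, be a maximal interval on
which $P'\le0$. Put $u=A(r_1)$ and $v=B(r_1)$. Then $v\le F$, and
\begin{equation}\label{Ubound}
 U<-\delta(u)+(P-u-v)+\ell_+\,(P-u-v)_+\qquad\text{on }[r_1,R],
\end{equation}
where $x_+=\max(x,0)$.
\end{lemma}

\begin{proof}
Subscripts $1,2$ on functions denote values at $r_1,r_2$. Since
$P'(R)=2m\phi'(R)>0$, we have $r_2<R$. Hence $P'$ vanishes at both ends of
the interval, and
\[
 Y:=\tfrac12\Delta P=T+PU+AZ
\]
satisfies $Y_1\le0\le Y_2$. The field equations give
\begin{equation}
 Y'=-\frac{4T}r+P'(2U+P)+A'(2Z-\nu A)+\ell BB'+\varepsilon Ps' .
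\end{equation}
Inside the interval $A'>0$ and $B'=P'-A'<0$. Also
\begin{align*}
 2U+P&=2U_1+P_1-3(P_1-P)-2\ell(v-B)-2\varepsilon(s_1-s),\\
 2Z-\nu A&=2Z_1-\nu u-3\nu(A-u)+2\ell(v-B),
\end{align*}
and $\ell BB'\le(-\ell)_+\,v\,(A'-P')$. Consequently
\begin{align*}
 Y'<{}&P'\,[2U_1+P_1-3(P_1-P)-2|\ell|v]+A'\,[2Z_1-\nu u+2|\ell|v]\\
 &+\varepsilon\,[Ps'-2P'(s_1-s)] .
\end{align*}
By integration by parts, the last bracket has the integral
$\int(2P_2-P)s'\,dr$. This is nonpositive, because $f_0\le1$ implies
$P\le u+v\le2u\le2P_2$. With $d=P_1-P_2\in[0,v]$ we obtain
\[
 0<-d\,\big[2U_1+u+v-\tfrac32d-2|\ell|v\big]
 +(A_2-u)\big[2Z_1-\nu u+2|\ell|v\big].
\]
So either $U_1<-u/2+v/4+|\ell|v$, or $Z_1>\nu u/2-|\ell|v$. In the first
case we use $u/2-v/4\ge u^2/[2(u+v)]$, which holds for $v\le u$. In the
second we use $(u+v)U_1+uZ_1\le Y_1\le0$. In both cases
\begin{equation}\label{U1}
 U_1<-\frac{\nu u^2}{2(u+v)}+|\ell|v .
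\end{equation}

We have $v\le f_0^2u\le f_0^2m^2$. By \eqref{bounds}, this proves $v\le F$
when $\varepsilon_0>\delta_0$. If $\varepsilon_0\le\delta_0$, then
\eqref{U1} gives $U_1<-u\delta_0\le-\varepsilon$. Suppose that $v>f_0^2$.
Then $f$ attains its minimum over $[0,r_1]$ at some $r_0<r_1$, where
$U(r_0)\ge0$. Since $A(r_0)\le u$, $B(r_0)\le v$ and $0\le s\le1$, it
follows that $U_1\ge-\varepsilon$, a contradiction. Thus $v\le F$ in this
case too.

For $r\ge r_1$ we have $U\le U_1+(P-P_1)+\ell(B-v)$. If $\ell\le0$, the
last term is at most $|\ell|v$. If $\ell>0$, it is at most $\ell(P-P_1)_+$,
because $B/P$ decreases. Together with \eqref{U1} and $v\le F$, this gives
\eqref{Ubound}.
\end{proof}

\begin{lemma}\label{l:h}
For an ordered zero, $h/r>0$ on $[0,R]$.
\end{lemma}

\begin{proof}
Otherwise $h=h'=0$ at some $r_*\in[0,R)$, and then $P(r_*)=X$. The function
$P$ is analytic and not constant, and
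\[
 0\le r^2h(r)=c\int_{r_*}^r(X-P)\,g\,\rho^2d\rho .
\]
Hence $P$ decreases just to the right of $r_*$, and $r_*\in[r_1,r_2)$ for
an interval as in Lemma~\ref{l:dip}. In particular $X\le u+v$, so
$2cE\le\gamma(u)$. For $r\ge r_*$ we have $X-P\le B(r_*)\le F$, and
\eqref{Ubound} gives
\begin{equation}\label{U2}
 U<-\delta(u)+(P-X)+\ell_+(P-X)_+ .
\end{equation}

We now compare the spinor with $f$. By \eqref{ric}, the function
$\zeta=h/(g-h)$ obeys
\[
 \zeta'=2E\zeta^2+c(X-P)(1+2\zeta)-\frac{2\zeta(1+\zeta)}r .
\]
Take $\Gamma$ from (H), and put $\beta=c/\Gamma$ and
$\omega=\zeta-\beta q$. If $r_*>0$, then $\zeta(r_*)=0<q(r_*)$. If $r_*=0$,
then $\zeta'(0)=0<-U(0)/3=q'(0)$. Either way, $\omega<0$ just to the right
of $r_*$.

At a zero of $\omega$ in $(r_*,R)$ we have $q=\zeta/\beta\ge0$ and
\[
 \frac{\omega'}{\beta}\le-\Big(1-\frac{\gamma(u)}\Gamma\Big)q^2
 +(X-P)(\Gamma+2cq)+U .
\]
If $P\ge X$, the right side is negative by \eqref{U2}, since
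$\Gamma\ge1+\ell_+$. If $0<X-P\le F$, it is less than
\[
 -\Big(1-\frac{\gamma(u)}\Gamma\Big)q^2+2cFq+(\Gamma-1)F-\delta(u),
\]
whose maximum over $q$ is nonpositive by \eqref{H}. So $\omega$ has no
first zero, and $\zeta<\beta q$ on $(r_*,R)$.

On the other hand, $f$ has a simple zero at $R$, and $t'(R)=2(E-1/R)>0$.
Therefore
\[
 \lim_{r\to R}\frac\zeta q=\frac1{2(E-1/R)}>\frac{c}{\gamma(u)}>\beta ,
\]
a contradiction.
\end{proof}

\subsection{Continuation in the radius}

\begin{lemma}\label{l:deg}
For every $R>0$ there is a connected set of ordered zeros
$(\varepsilon,m,b,E)$ on which $\varepsilon$ takes all values in
$[0,\varepsilon_0]$.
\end{lemma}

\begin{proof}
Let $R$ range over a compact subinterval of $(0,\infty)$, and
$\varepsilon$ over $[0,\varepsilon_0]$. By Lemma~\ref{l:basic} and the
Arzel\`a--Ascoli theorem, the ordered zeros form a compact set. By the
strict inequalities of Lemmas~\ref{l:basic} and~\ref{l:h}, every zero close
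to an ordered zero is ordered. So this set has a bounded neighbourhood
whose closure contains no other zeros. By homotopy invariance, the Brouwer
degree of $\Phi_{R,\varepsilon}$ on the slices of this neighbourhood is
independent of $R$ and $\varepsilon$.

We compute the degree for small $R$, using the variable $x=r/R$ and the
parameters $(m,a,e)=(m,bR^2,ER)$. The rescaled system is smooth at $R=0$,
where its solution is
\[
 \phi=1,\qquad f=f_0\,j_0(\sqrt a\,x),\qquad g=j_0(ex),\qquad h=j_1(ex).
\]
Here $j_0,j_1$ are the spherical Bessel functions. The limiting map is
\[
 \big(1-m,\ f_0\,j_0(\sqrt a),\ j_0(e)-j_1(e)\big).
\]
Let $e_1\in(0,\pi)$ be the first root of $j_0=j_1$. It is simple, by the
argument following \eqref{t}. By \eqref{ord} and \eqref{bounds}, all
ordered zeros approach $(1,\pi^2,e_1)$ as $R\to0$.

This zero of the limiting map is nondegenerate, so for small $R$ there is
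exactly one zero near it. That zero is ordered. Indeed, the strict
inequalities for $f,J,h,g-h$ hold in the rescaled variables at $R=0$, and
\[
 \frac1{R^2x}\frac{d\phi}{dx}\ \longrightarrow\
 \frac1{x^3}\int_0^x(f^2+\varepsilon s)\,y^2dy>0
\]
uniformly on $[0,1]$. Hence the degree is $\pm1$.

The Leray--Schauder continuation principle \cite{LS} states that a nonzero
degree, with no zeros on the boundary of the neighbourhood, yields a
connected set of zeros joining the two ends of the parameter interval. We
apply it to $\varepsilon$ at fixed $R$.
\end{proof}

\subsection{Passage to infinite radius}

Take ordered zeros with $R_n\to\infty$ and $\varepsilon_n\to\varepsilon$.
By Lemma~\ref{l:basic}, a subsequence converges locally, together with its
eigenvalues, to a bounded solution on $[0,\infty)$. We call it a
\emph{limit solution}. It satisfies \eqref{ord}, \eqref{t}, $b\ge1$,
$E\ge\cM(0)$ and the bound on $m$ in \eqref{bounds}. As before, $f>0$ and
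$h<g$.

\begin{lemma}\label{l:lim}
A limit solution satisfies $\phi\to m$, $f\to0$, $h\to0$ and
$\varepsilon g^2\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Consider
\begin{equation}\label{ham}
\begin{gathered}
 \mathcal H=\frac T2-V+\frac{\varepsilon}{2c}
 \big[(E-\cM)g^2+(E+\cM)h^2\big],\\
 \mathcal H'=-\frac{2T}r-\frac{2\varepsilon(E+\cM)h^2}{c\,r}\le0 .
\end{gathered}
\end{equation}
The boundary conditions give $\mathcal H(R_n)>0$. Hence $\mathcal H\ge0$
everywhere for the limit solution.

The functions $\phi$, $f/\phi$, $g$, $s$ are monotone and bounded, so all
the fields have limits. The limit of $h$ is $0$, because $g'\le-Eh$. Since
the fields are bounded, the right sides of the field equations tend to
zero. Denote the limits of $A$, $B$, $\varepsilon g^2$ by $A_\infty$,
$B_\infty$, $\sigma$. Then $(E-\cM)g\to0$, and
\[
 \lambda_2(m^2-A_\infty)=B_\infty+\sigma,\qquad
 B_\infty(A_\infty+\lambda_1B_\infty+\sigma-b)=0 .
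\]
Since $\phi'$ and $f'$ are integrable, $T\to0$ along a sequence. Thus
$\mathcal H\ge0$ implies
\[
 0\ge4\lim V=\Big(\frac1{\lambda_2}-\lambda_1\Big)B_\infty^2
 +2\Big(\frac1{\lambda_2}-1\Big)B_\infty\sigma+\frac{\sigma^2}{\lambda_2}.
\]
All three coefficients are positive, so $B_\infty=\sigma=0$ and
$A_\infty=m^2$.
\end{proof}

\section{Properties of the solution}

\subsection{Asymptotic behavior and the quark level}

We still have to show that the eigenvalues do not lie at the edge of the
continuous spectrum.

\begin{lemma}\label{l:gap}
For a limit solution, $b<m^2$. If $\varepsilon>0$, then also $X<m^2$, and
$m-\phi,f,g,h$ decay exponentially together with their first derivatives.
\end{lemma}

\begin{proof}
\emph{Step 1: the possible decay rates.} We use \eqref{ric} with
$U\to m^2-b$ and $E-\cM\to c(X-m^2)$. If $b>m^2$, then $q$ blows up at a
finite radius. If $X>m^2$, then $t$ eventually exceeds $1$. So
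$b,X\le m^2$.

If $b<m^2$, then $f$ decays exponentially by the maximum principle. If
$b=m^2$, then $q\to0$. Indeed, $|q|\ge\eta>0$ at a sufficiently large
radius would cause blow-up within a distance $2/\eta$, forwards or
backwards.

If $X<m^2$, then for some $\eta>0$ and all large $r$
\begin{equation}\label{tlow}
 t'\le-\eta+Ct^2,\qquad\text{hence}\qquad
 t\ge t_0:=\sqrt{\eta/(2C)},\quad g'\le-Et_0\,g ,
\end{equation}
because a smaller $t$ would keep decreasing at a rate of at least $\eta/2$.
So $g$ and $h$ decay exponentially. If $X=m^2$, then $t\to0$, since
otherwise $t$ would again exceed $1$. In that case $s'/s\to0$ by \eqref{t}.

\emph{Step 2: the tail of $\phi$ at the edge.} Suppose that $b=m^2$, or
that $\varepsilon>0$ and $X=m^2$. Let $W=f^2+\varepsilon s$. Each term of
$W$ either decays exponentially or has logarithmic derivative tending to
zero, and at least one is of the second kind. Therefore $W(r+x)/W(r)\to1$
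as $r\to\infty$, uniformly for bounded $x$.

The function $w=m-\phi\ge0$ satisfies
\begin{equation}\label{w}
 -\Delta w+\lambda_2\phi(m+\phi)\,w=\phi W .
\end{equation}
Hence $-(rw)''+k^2rw\ge r\phi W$, where $k^2=2\lambda_2m^2$. Comparison on
$[r-L,r+L]$ gives $\liminf w/W\ge mk^{-2}(1-1/\cosh kL)$. Letting
$L\to\infty$, we find
\begin{equation}\label{tail}
 \liminf_{r\to\infty}\frac{m^2-\phi^2}{W}\ge\frac1{\lambda_2}
 >\max(1,\lambda_1).
\end{equation}

\emph{Step 3: contradiction.} If $b=m^2$, then \eqref{tail} gives
$-U\ge\kappa f^2$ for large $r$ and some $\kappa>0$. In this case put $y=f$
and $I=-r^2f'$. If $\varepsilon>0$ and $X=m^2$, it gives
$E-\cM\ge\kappa g^2$, and we put $y=g$ and $I=r^2h$. In both cases
$I'\ge\kappa r^2y^3$ for large $r$.

We finish with the standard argument excluding positive supersolutions of
the cubic equation in three dimensions. The increasing function $I$ is
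eventually positive, because $0<f\to0$ in the first case and $h\ge0$ in the
second. Then $-y'\ge\kappa_1I/r^2$ with $\kappa_1=\min(1,E)$, and
integration to infinity gives $y\ge\kappa_1I/r$. It follows that
$(I^{-2})'\le-2\kappa\kappa_1^3/r$, which is impossible for a positive
function.

Thus both edges are excluded. For $\varepsilon>0$, Step 1 shows that
$f,g,h$ decay exponentially. So does $w$, by the maximum principle in
\eqref{w}. The equations then give the decay of the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Use Lemma~\ref{l:deg} with $\varepsilon_n=\varepsilon_0$, and apply
Lemmas~\ref{l:lim} and~\ref{l:gap} to the limit solution. Put
$\mu^2=b/\lambda_1$, and multiply $g,h$ by $g_0$. The inequality $X<m^2$ is
the last one in \eqref{gap}. Since $f/\phi$ is not constant, the strong
maximum principle in \eqref{p} gives $\phi'>0$.
\end{proof}

For the data of Ref.~\cite{source}, Eq.~\eqref{gap} gives
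$\mu^2<m^2\le7.2$ and $0.6\le E<m^2/2-0.2$. The values reported there,
$m\approx1.633$, $\mu\approx1.503$ and $E\approx0.940$, satisfy these
bounds.

\subsection{The glueball without quarks}

\begin{proof}[Proof of Theorem~\ref{t:glue}]
Let $\lambda_1\lambda_2<1$. We omit the spinor, use the map
$(m,b)\mapsto(\phi(R)-m,f(R))$, and call a zero ordered if $f\ge0$,
$\phi'\ge0$ and $f'\le0$. Equations \eqref{p} and \eqref{z} are replaced by
\begin{align*}
 p''+\Big(\frac2r+2p\Big)p'-\Big(\frac2{r^2}+2\lambda_2A\Big)p&=-2Bq\le0,\\
 q''+\Big(\frac2r-2q\Big)q'-\Big(\frac2{r^2}+2\lambda_1B\Big)q&=-2Ap\le0 .
\end{align*}
The proof of Lemma~\ref{l:basic} now gives the same bounds on $m,b$, and
shows that $\phi'/r$ and $-f'/r$ are positive on $[0,R]$. No restriction on
$f_0$ or on the couplings is needed for this, and
Lemmas~\ref{l:dip} and~\ref{l:h} are not used. The degree is again $\pm1$,
computed at the zero $(m,a)=(1,\pi^2)$. With $\varepsilon=0$, the scalar
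parts of Lemmas~\ref{l:lim} and~\ref{l:gap} use only
$1/\lambda_2>\lambda_1$. They give $\phi\to m$, $f\to0$ and $b<m^2$, and
exponential decay follows as before.

Conversely, take any solution with $f>0$. Then $b\le m^2$ by \eqref{ric}.
The function $\mathcal H=T/2-V$ is nonincreasing and not constant. So
$\phi',f'$, and hence $\phi'',f''$, are bounded, and the convergence of the
fields implies $T\to0$. Thus $\mathcal H\to0$, and
$V(1,f_0)=-\mathcal H(0)<0$. But with $D=m^2-\phi^2$,
\[
 4V=\lambda_2D^2-2Df^2+\lambda_1f^4+2(m^2-b)f^2 ,
\]
which is nonnegative if $\lambda_1\lambda_2\ge1$.
\end{proof}

\subsection{Angular momentum}

The normalized equations contain $G$ and $g_0$ only through $Gg_0$. Any
solution can therefore be given $N=1$ by changing $G$. The next theorem
reaches every value of $N$ with $G$ fixed.

\begin{theorem}\label{t:spin}
Let $\lambda_1\ge1$, $\lambda_1\lambda_2<1$ and $\alpha(\alpha-2M)\ge2$.
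Let $G>0$ and $N>0$ be arbitrary. For every sufficiently small $f_0>0$
there are $g_0>0$ and a solution as in Theorem~\ref{t:main} whose quark
number is exactly $N$. In particular, there are solutions with
$J_z=\hbar/2$.
\end{theorem}

In unscaled variables the third hypothesis reads
$\alpha^2\phi(0)^2\ge2+2\alpha M$, so it restricts only the central value
$\phi(0)$. For the values of $\lambda_1,\lambda_2,\alpha,G,M$ used in
Ref.~\cite{source}, any $\phi(0)^2\ge2.4$ is allowed.

\begin{proof}
The hypotheses imply $\lambda_2<1$ and $c-M\ge1/(2c)$. Take
$\varepsilon_0=f_0^2$. For small $f_0$ we have $F=f_0^2$, and (H) holds as
in part (b) of the Corollary. The function
\[
 N_R=\frac{4\pi\varepsilon}{cG^2}\int_0^R(g^2+h^2)\,r^2dr
\]
is continuous on the connected set of Lemma~\ref{l:deg}, and it vanishes at
$\varepsilon=0$.

We estimate it at $\varepsilon=f_0^2$ for $R\ge1/f_0$, with constants
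independent of $f_0$. By Lemma~\ref{l:basic},
$1\le P\le(1+f_0^2)m^2\le1+Cf_0^2$. The last inequality in \eqref{bounds}
then gives $X\le1+Cf_0^2$. From \eqref{e3} we get $h\le Cf_0^2r$ and
$g\ge1-Cf_0^2r^2$. So $g\ge1/2$ on a ball of radius $1/(Cf_0)$, and
$N_R\ge1/(Cf_0)$.

Fix $f_0$ so small that this exceeds $N$. By connectedness, for every
$R\ge1/f_0$ there is an ordered zero with $N_R=N$. Take a limit solution of
these zeros. We must show that no quark number escapes to infinity.

By Lemma~\ref{l:gap}, $b<m^2$, so $f$ decays exponentially. Inequality
\eqref{form} holds for the limit solution, and by approximation we may take
$\chi=f$. Since $E+\cM\ge2(c-M)\ge1/c$ and $\ell\ge0$,
\[
 \int(X-P)f^2\le\int|\nabla f|^2=-\int Uf^2\le\int(b-P)f^2 .
\]
Thus $X\le b<m^2$, even if the limiting $\varepsilon$ were zero.

Choose $r_0$ with $\phi(r_0)^2>X$. Each $\phi_n$ increases, so for some
$\eta>0$ and all large $n$ we have $E_n-\cM_n\le-\eta$ on $[r_0,R_n]$. As
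$t_n(R_n)=1$, the inequalities \eqref{tlow} hold on this whole interval,
uniformly in $n$. Hence $g_n$ and $h_n$ decay exponentially, uniformly in
$n$. By dominated convergence the limit has quark number $N$. In particular
$\varepsilon>0$, and we put $g_0^2=\varepsilon/(cG^2)$.
\end{proof}

\section{Discussion, conclusion and problems}

The eigenvalue problem of Ref.~\cite{source} has a regular solution of
finite energy, both for the published data and on an open set of
parameters. Its quark level has an explicit positive lower bound and lies
strictly below the continuum. The spin $\ne\hbar/2$ reported in
Ref.~\cite{source} results from the choice of central values. With the same
couplings the model has solutions of spin exactly $\hbar/2$, and no gluon
contribution to the angular momentum is needed for this.

The scope of these results is as follows:
\begin{itemize}
\item They concern the effective equations \eqref{e1}--\eqref{e3}, with
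$m$ and $\mu$ treated as eigenvalues, as in Ref.~\cite{source}. They do not
justify the reduction from quantum chromodynamics.
\item The condition in Theorem~\ref{t:glue} is necessary and sufficient.
The conditions in Theorems~\ref{t:main} and~\ref{t:spin} are only shown to
be sufficient.
\end{itemize}

The following problems remain:
\begin{itemize}
\item We have not proved that the solution is unique, or that the iteration
of Ref.~\cite{source} converges.
\item When (H) fails, the quark field may concentrate in a shell, as it
does numerically at low frequencies in the Dirac--Klein--Gordon system
\cite{CRR}. Such solutions would need a different ordering from
\eqref{ord}.
\item The dynamical stability of the solutions is not addressed here.
\end{itemize}

\end{document}
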